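\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.125in]{geometry}
\usepackage{float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\floatstyle{ruled}
\newfloat{algorithm}{H}{loa}
\floatname{algorithm}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}

\title{Algorithms and Hardness for Robust Subspace Recovery\\ by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{robust subspace recovery} we receive $m$ points in $\R^n$, some of
which lie in an unknown $d$-dimensional subspace, and we must identify those
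points. Hardt and Moitra showed that the problem has a threshold. When more
than a $\frac dn$ fraction of the points lie in the subspace, and the points
are otherwise in general position, there is a polynomial time algorithm. Below
that fraction, the worst case is Small Set Expansion hard.

How much does it take to prove this? We show that each half follows from one
count. For the algorithm, put the points on a circle: some $n$ consecutive
points include $d+1$ from the subspace. This gives the randomized, the stable
and the deterministic recovery theorems together, with no matroid
optimization. For hardness, replace each edge of a graph by many points in a
plane: a subspace contains either the plane or at most one of those points.
This reduction is deterministic and needs expansion at only one set size.
\end{abstract}

\section{Introduction}

Fitting a low-dimensional subspace to data is one of the first things one does
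in unsupervised learning. The singular value decomposition does it quickly,
but a single bad point can ruin the answer. Estimators from robust statistics
tolerate many bad points, but in high dimensions they are often too expensive
to compute. Hardt and Moitra~\cite{HM} asked how much robustness is compatible
with polynomial running time, and found a threshold for the fraction of good
points: the dimension of the subspace divided by the dimension of the space.

Their deterministic algorithm goes through the basis polytope of a matroid,
and their hardness proof goes through the rank of a random matrix attached to
a graph. The threshold itself is so easy to state that one may ask:
\begin{center}
{\slshape ``Can the $\frac dn$ threshold be explained by counting alone?''}
\end{center}
We show that it can. Apart from counting, our proofs use only elementary
linear algebra.

\subsection{Complexity of Robust Subspace Recovery}

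The input is a list of $m\ge n$ points in $\R^n$. An unknown set
$L\subseteq[m]$ indexes the \emph{inliers}, which lie in or near a
$d$-dimensional subspace $T$. The other points are \emph{outliers}. We work
under either of the two hypotheses of~\cite{HM}.
Condition~\ref{cond:exact} says that the inliers lie exactly in $T$ and that
the points are otherwise in general position. Condition~\ref{cond:stable}
allows the inliers to be perturbed.

\begin{theorem}\label{thm:det}
Suppose that $|L|>\frac dn m$ and that Condition~\ref{cond:exact} or
Condition~\ref{cond:stable} holds. Then a deterministic polynomial time
algorithm outputs $L$. It evaluates at most $3m$ determinants, each of order
at most $n$.
\end{theorem}

\begin{theorem}\label{thm:rand}
Under the same hypotheses, $L$ is output by a Las Vegas algorithm that draws
$n$ points uniformly at random in each iteration. An iteration takes
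polynomial time, and the expected number of iterations is at most $m$.
\end{theorem}

Theorem~\ref{thm:det} contains the deterministic recovery theorem
\cite[Theorem~1.5]{HM} and extends it to perturbed inliers.
Theorem~\ref{thm:rand} contains the two randomized recovery theorems
\cite[Theorems~1.2 and~1.3]{HM}, where the bound is $O(n^2m)$ iterations. The
other side of the threshold is the following statement, made precise in
Theorem~\ref{thm:hard}.

\begin{theorem}[informal]
It is Small Set Expansion hard to tell whether some $d$-dimensional subspace
contains at least a $(1-\epsilon)\frac dn$ fraction of the points, or none
contains more than a $2\epsilon\frac dn$ fraction.
\end{theorem}

These results make up the threshold theorem of~\cite{HM}. That paper also has
an algorithm for computing radial isotropic position, which we do not treat.

\subsection{What Is Simpler}

Hardt and Moitra observed that everything depends on finding $n$ points of
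which more than $d$ are inliers. They find them at random, using a tail
estimate. To find them deterministically, they invoke Edmonds' description of
the matroid polytope, specialize it to their point sets, and discard points
one by one with the help of a membership oracle for the polytope. The oracle
rests on submodular minimization or on Cunningham's algorithm~\cite{Cun}. We
replace the tail estimate and the whole derandomization by
Lemma~\ref{lem:window}, whose proof is two sentences long. It says that a
fixed list of $m$ candidates, which does not depend on the data, always
contains a suitable set.

Their reduction uses one random point for each edge of a graph. A subspace can
then contain the point of an edge without containing the basis vector of either
endpoint. So their analysis bounds the rank of an edge set through its
connected components, and assumes expansion over a range of set sizes. We use
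many explicit points for each edge. The relevant vertex set can then be read
off the subspace, and neither the rank bound nor the range of sizes is needed.

\subsection{Related Work}

The closest work is~\cite{HM}. From it we take the model, the two conditions,
the idea of extracting the inliers from a dependent set of $n$ points, and the
idea of representing an edge inside a coordinate plane.

The count in Lemma~\ref{lem:window} is classical. It is the averaging step of
Katona's cycle method~\cite{Kat}. For matroids it is the observation of
Kajitani, Ueno and Miyano~\cite{KUM} that a cyclic order in which every $n$
consecutive elements form a basis forces uniform density; see also~\cite{HT}.
Our point is that this easy implication, read in the contrapositive, is all
the derandomization that is needed. Recovering a hidden set from tests of the
form ``does this pool have more than $d$ hidden elements?'' is Damaschke's
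threshold group testing~\cite{Dam}, and Steps~2 and~3 of our algorithm are the
natural procedure in that model.

Arias-Castro and Wang~\cite{AW} express the success probability of the
Hardt--Moitra sampler as a hypergeometric tail. Both they and~\cite{HM} give
better bounds than ours in restricted ranges of the parameters.
Zhang~\cite{Zha} reaches the $\frac dn$ threshold with Tyler's M-estimator.
Lerman and Zhang~\cite{LZ} recently extended this to the boundary case and to
weaker position assumptions. These arguments obtain $T$ from the limit of an
iteration and need a convergence analysis. The finite deterministic algorithm
quoted in~\cite{LZ} and in the survey~\cite{LM} is that of~\cite{HM}.
Bhaskara, Chen, Perreault and Vijayaraghavan~\cite{BCPV} go below the threshold
in a smoothed model, by looking for dependencies among tensor powers of the
points. As we recall it, they too select batches of points by averaging,
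possibly around a circle. Their guarantee is for randomly perturbed points and
has a $1+\delta$ slack in the fraction of inliers.

On the hardness side, Bhaskara and Kumar~\cite{BK} adapt the reduction
of~\cite{HM} to low-rank approximation with outliers. Clarkson and
Woodruff~\cite{CW} add many points in order to push an optimal subspace towards
a coordinate subspace, for a distance objective. Our reduction has a similar
aim, with a different gadget.

\section{A Simple Deterministic Algorithm}\label{sec:alg}

Let $A\in\R^{n\times m}$, with $m\ge n$, have the points as its columns. For
$V\subseteq[m]$, write $A_V$ for the columns indexed by $V$. We assume
throughout this section that $|L|>\frac dn m$; in particular $d<n$. Here are
the two hypotheses, as in Section~2 of~\cite{HM}.

\begin{condition}\label{cond:exact}
The matrix $A$ has rank $n$, and the inliers are the columns that lie in a
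$d$-dimensional subspace $T$. Any $n$ columns are linearly independent exactly
when they include at most $d$ inliers.
\end{condition}

\begin{condition}\label{cond:stable}
For a given number $C>0$, a set $V$ of at most $n$ columns satisfies
$\det(A_V^\top A_V)<C^2$ exactly when it includes more than $d$ inliers.
\end{condition}

Call a set $V$ of at most $n$ columns \emph{heavy} if it includes more than $d$
inliers. Under Condition~\ref{cond:stable}, one determinant tells us whether
$V$ is heavy. The same is true under Condition~\ref{cond:exact}:

\begin{claim}\label{claim:test}
Under Condition~\ref{cond:exact}, a set $V$ of at most $n$ columns is heavy if
and only if it is linearly dependent, that is, $\det(A_V^\top A_V)=0$.
\end{claim}

\begin{proof}
Any $d+1$ vectors in $T$ are dependent. Conversely, suppose $V$ has at most $d$
inliers. Extend it to $n$ columns, adding outliers as long as any remain.
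Either no inlier is added, or the extension contains all the outliers, of which
there are at least $n-d$ because $A$ has rank $n$. In both cases the extension
has at most $d$ inliers. So it is independent, and hence so is $V$.
\end{proof}

The algorithm uses the points only through this test, and it does not need to
know $d$. The \emph{windows} are the $m$ sets $W_j=\{j+1,\dots,j+n\}$ for
$j\in[m]$, with indices taken modulo $m$.

\begin{algorithm}
\caption{{\sc WindowFind}}
\textbf{Input:} $A\in\R^{n\times m}$ satisfying Condition~\ref{cond:exact} or
Condition~\ref{cond:stable}
\begin{enumerate}\itemsep 0pt
\item Let $V$ be the first heavy window.
\item For each $i\in V$ in turn, delete $i$ from $V$ if $V\setminus\{i\}$ is
heavy.
\item Let $B$ be $V$ with any one element removed. Output
$B\cup\{i\notin B : B\cup\{i\}\text{ is heavy}\}$.
\end{enumerate}
\end{algorithm}

The next lemma is the reason for the threshold.

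\begin{lemma}\label{lem:window}
However the points are ordered, some window is heavy.
\end{lemma}

\begin{proof}
Each point lies in exactly $n$ windows, so
\[
\sum_{j=1}^m |W_j\cap L| \;=\; n\,|L| \;>\; dm .
\]
One of the $m$ terms therefore exceeds $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Step~1 succeeds by Lemma~\ref{lem:window}. The set $V$ stays heavy throughout
Step~2, and an element survives its turn only if it is an inlier and $V$ has
exactly $d+1$ inliers at that moment. So Step~2 ends with $d+1$ inliers and
nothing else. Then $B$ consists of $d$ inliers, and for $i\notin B$ the set
$B\cup\{i\}$ is heavy if and only if $i\in L$. The output is $L$.

The three steps make at most $m+n+m\le 3m$ tests. Each is a Gram determinant of
order at most $n$, which Gaussian elimination evaluates in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
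In Step~1, draw uniformly random sets of $n$ points until one is heavy. Steps~2
and~3 then output $L$ as before. A uniformly random set of $n$ points can be
generated by ordering the points at random and choosing one of the $m$ windows
at random. By Lemma~\ref{lem:window}, it is heavy with probability at least
$1/m$. So the expected number of draws is at most $m$.
\end{proof}

This completes the algorithmic half. We add two remarks on efficiency.

\begin{remark}
The bound $1/m$ can be attained. For $n\ge2$, take $d=n-1$ and the $m=n+1$
points $e_1,\dots,e_{n-1}$, $e_1+\dots+e_{n-1}$ and $e_n$, of which all but the
last are inliers. Exactly one of the $m$ sets of $n$ points is heavy.
\end{remark}

\begin{remark}
Under Condition~\ref{cond:exact}, $O(mn^2)$ arithmetic operations suffice.
Maintain the inverse of the matrix $M$ of the current window. The next window
replaces one column, say the $k$-th, by a point $u$. It is singular if and only
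if $(M^{-1}u)_k=0$, and otherwise one pivot updates the inverse in $O(n^2)$
operations. In a singular window, Gaussian elimination finds a minimal
dependent set in $O(n^3)$ operations. By Claim~\ref{claim:test}, this set
consists of $d+1$ inliers that span $T$. Testing all the points for membership
in $T$ takes $O(mn^2)$ more operations.
\end{remark}

\section{Computational Limits}\label{sec:hard}

We now turn to fractions below $\frac dn$. Let $G=(V,E)$ be a $\Delta$-regular
graph without loops on the vertex set $V=[n]$, and let $\delta n$ be a positive
integer. For $S\subseteq V$, let $E(S)$ be the set of edges with both ends in
$S$, and let $\partial S$ be the set of edges with exactly one end in $S$. The
\emph{expansion} of $S$ and the \emph{expansion profile} of $G$ are
\[
\phi_G(S)=\frac{|\partial S|}{\Delta|S|}
\qquad\text{and}\qquad
\phi_G(\delta)=\min_{|S|=\delta n}\phi_G(S).
\]

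\begin{definition}[\cite{RS}]
For constants $\epsilon,\delta\in(0,1)$, {\sc Gap-Small-Set Expansion} is the
problem of distinguishing graphs with $\phi_G(\delta)\le\epsilon$ from graphs
with $\phi_G(\delta)\ge1-\epsilon$.
\end{definition}

\begin{theorem}\label{thm:hard}
Let $\epsilon,\delta\in(0,1)$. A deterministic reduction, running in time
polynomial in the size of $G$ and in $1/(\epsilon\delta)$, maps $G$ to a list
of points in $\R^n$ with the following properties.
\begin{description}
\item[Completeness:] If $\phi_G(\delta)\le\epsilon$, then some subspace of
dimension $\delta n$ contains at least a $(1-\epsilon)\delta$ fraction of the
points.
\item[Soundness:] If $\phi_G(\delta)\ge1-\epsilon$, then no subspace of
dimension $\delta n$ contains more than a $2\epsilon\delta$ fraction of the
points.
\end{description}
\end{theorem}

The conclusions are those of \cite[Theorem~3.3]{HM}. Soundness is proved there
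assuming $\phi_G(\delta')\ge1-\epsilon$ for all
$\delta'\in[\epsilon\delta/2,\,2\delta]$, while we use only $\delta'=\delta$.

\begin{proof}
Let $t=\lceil 1/(\epsilon\delta)\rceil$. For each edge $\{i,j\}$ with $i<j$,
create the $t$ points
\[
e_i+e_j,\quad e_i+2e_j,\quad\dots,\quad e_i+te_j .
\]
Any two of them span the same plane as $e_i$ and $e_j$. There are $t|E|$ points
in all. Since $\Delta|S|=2|E(S)|+|\partial S|$ and $\Delta n=2|E|$, every set
$S$ of $\delta n$ vertices satisfies
\begin{equation}\label{eq:edges}
\frac{|E(S)|}{|E|}=\delta\,\bigl(1-\phi_G(S)\bigr).
\end{equation}

\paragraph{Completeness.}
Take $S$ of size $\delta n$ with $\phi_G(S)\le\epsilon$. The span of
$\{e_i:i\in S\}$ contains all the points of all the edges in $E(S)$.
By~\eqref{eq:edges}, these are at least a $(1-\epsilon)\delta$ fraction of the
points.

\paragraph{Soundness.}
Let $U$ be a subspace of dimension $\delta n$. It contains at most $\delta n$
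of the vectors $e_i$, so we can choose a set $S$ of exactly $\delta n$ vertices
that includes every $i$ with $e_i\in U$. If $U$ contains two points of an edge
$\{i,j\}$, then it contains $e_i$ and $e_j$, so the edge lies in $E(S)$. Every
other edge contributes at most one point. By~\eqref{eq:edges}, the fraction of
the points in $U$ is at most
\[
\frac{t\,|E(S)|+|E|}{t\,|E|}
=\delta\,\bigl(1-\phi_G(S)\bigr)+\frac1t
\le 2\epsilon\delta . \qedhere
\]
\end{proof}

As in~\cite{HM}, this is hardness for arbitrary point sets. The points produced
by the reduction are not required to satisfy Condition~\ref{cond:exact}.

\end{document}
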